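# Final Configurations of Cruise-Controlled Vehicles on Lane-Free Roads

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we study whether the two-dimensional cruise controller of Karafyllis, Theodosis and Papageorgiou brings the vehicles to a final configuration. Their theorem gives convergence of speeds and orientations, but leaves open even the boundedness of the relative positions. We prove that: (i) under the original hypotheses, every vehicle stays within a bounded distance of uniform motion; (ii) the longitudinal positions converge in the moving frame for every repulsive potential; (iii) a final configuration exists if the potentials are convex or piecewise analytic; (iv) for the potentials of the original simulations, almost every solution converges at an explicit rate, which is optimal; and (v) under the original hypotheses, a final configuration can fail to exist for an open set of initial conditions. It can also fail to exist for smooth, strictly repulsive potentials.

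**Keywords:** Cruise Control, Lane-Free Roads, Convergence to Equilibrium, Lyapunov functions.

## 1. Introduction

On a lane-free road, the arrangement of automated vehicles is not prescribed and results from their interaction. Karafyllis, Theodosis and Papageorgiou [7] designed a decentralized cruise controller for this setting, based on a potential $V$ between vehicles and a potential $U$ for the road boundary. The controller is safe for all initial conditions in the state space and drives all speeds to a common set-point. Later work treats viscous controllers [8], ring-roads [16] and roads of variable width [9]; see [11] for a survey.

Much less is known about the positions. Remark 2(iii) of [7] leaves open whether the relative positions are bounded and whether they converge. Both questions reappear in the discussion of Theorem 3 of [9], where solutions are shown to approach the equilibrium set provided that they are bounded. For a related controller on a single lane, with a convex potential, bounded spacings and convergence to the equilibrium set are obtained in [10]. In that setting the order of the vehicles is fixed.

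The general theory of damped gradient systems does not settle these questions. Convergence holds for convex energies [1], but here the total potential is in general non-convex even when $V$ and $U$ are convex. It also holds for bounded solutions when the energy is analytic [5]; see [2] for a recent application to pair potentials, in which boundedness is assumed. Smooth gradient flows need not converge [12], but the classical example is not a sum of pair potentials.

In this paper, we answer both questions for the controller of [7], without changing it. The main results are:

- the relative positions are always bounded, with an estimate in terms of the initial energy;
- the longitudinal positions converge in the moving frame whenever $V$ is non-increasing;
- all positions converge when $V,U$ are both convex or both piecewise analytic, and in the convex case the energy tends to zero for almost every initial condition; and
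- these additional hypotheses cannot be dropped, already for six vehicles.

Several tools are borrowed. Sums over the leading agents, which underlie Lemma 2, are used for consensus systems in [6]. The longitudinal estimate is of Morawetz type (see [15]). We adapt the convexity argument of [1], the Łojasiewicz argument of [5], and the saddle-avoidance argument of [13]. The counterexamples combine a construction with pair potentials and Ważewski's retraction argument (see [4]).

Section 2 describes the closed-loop system, and Section 3 states the results. Section 4 applies them to the potentials simulated in [7]. The proofs are collected in Section 5, and Section 6 concludes.

**Notation.**

* $\Re_+:=[0,+\infty)$, $s_+:=\max(s,0)$ and $\mathbf 1:=(1,\dots,1)$.
* $|x|$ is the Euclidean norm and $x\cdot y$ is the inner product. For a finite set $I$, $|I|$ is its cardinality.
* $\nabla P$ and $\nabla^2P$ are the gradient and the Hessian of $P$.
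* "Almost every" refers to Lebesgue measure. Rates in $t$ refer to $t\to+\infty$.

## 2. Problem Description

The $n$ vehicles obey the bicycle kinematic model

$$\dot x_i=v_i\cos\theta_i,\qquad \dot y_i=v_i\sin\theta_i,\qquad \dot\theta_i=u_i,\qquad \dot v_i=F_i, \tag{2.1}$$

with positions $(x_i,y_i)$, orientations $\theta_i$, speeds $v_i$ and inputs $u_i,F_i$. Fix constants $a,A,\mu_1,\mu_2>0$, $\lambda>L>0$, $p\ge1$, $0<v^*<v_{\max}$, and $\varphi\in(0,\pi/2)$ with $\cos\varphi\ge v^*/v_{\max}$. Fix also $f\in C^1(\Re)$ with $f(s)\ge s_+$. Put

$$X_{ij}=x_i-x_j,\qquad Y_{ij}=\sqrt p\,(y_i-y_j),\qquad d_{ij}=\sqrt{X_{ij}^2+Y_{ij}^2}.$$

The state $w=(x,y,\theta,v)$ belongs to

$$\Omega=\{w\in\Re^{4n}:\ |y_i|<a,\ |\theta_i|<\varphi,\ 0<v_i<v_{\max},\ d_{ij}>L\ \ (j\ne i)\}.$$

We call $C^2$ functions $V:(L,+\infty)\to\Re_+$ and $U:(-a,a)\to\Re_+$ *admissible* if they satisfy the hypotheses of [7]:

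$$\lim_{d\to L^+}V(d)=+\infty,\quad V=0\text{ on }[\lambda,+\infty),\qquad \lim_{|y|\to a^-}U(y)=+\infty,\quad U(0)=0.$$

Let $\xi_i=x_i-v^*t$. The *configuration* $q=(\xi,y)$ lies in the open set $\mathcal Q\subset\Re^{2n}$ defined by $|y_i|<a$ and $d_{ij}>L$. Define

$$P(q)=\sum_iU(y_i)+\sum_{i<j}V(d_{ij}),\qquad \Phi_i=\frac{\partial P}{\partial\xi_i}=\sum_{j\ne i}V'(d_{ij})\frac{X_{ij}}{d_{ij}},\qquad \Psi_i=\frac{\partial P}{\partial y_i}.$$

The controller of [7] is

$$\begin{aligned}
F_i&=-\frac{k_i\,(v_i\cos\theta_i-v^*)+\Phi_i}{\cos\theta_i},\qquad
k_i=\mu_2+\frac{\Phi_i}{v^*}+\frac{v_{\max}\cos\theta_i\;f(-\Phi_i)}{v^*(v_{\max}\cos\theta_i-v^*)},\\
u_i&=-\Big(v^*+\frac{A}{v_i(\cos\theta_i-\cos\varphi)^2}\Big)^{-1}\big(\mu_1v_i\sin\theta_i+\Psi_i+F_i\sin\theta_i\big).
\end{aligned}\tag{2.2}$$

Its Lyapunov function is the energy $H=K+P$, where

$$K=\frac12|\dot q|^2+A\sum_i\Big(\frac1{\cos\theta_i-\cos\varphi}-\frac1{1-\cos\varphi}\Big).$$

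We use the following known result.

**Theorem A** ([7], Theorem 1, Proposition 1 and (5.20))**:** *Let $V,U$ be admissible. Each $w_0\in\Omega$ gives a unique solution of (2.1), (2.2), which remains in $\Omega$ for all $t\ge0$. It satisfies $v_i\to v^*$, $\theta_i\to0$, $u_i\to0$, $F_i\to0$ and*

$$\dot H\le-\min(\mu_1,\mu_2)\,|\dot q|^2. \tag{2.3}$$

*On each set $\{H\le h\}$, the quantities $|\theta_i|$, $|y_i|$, $d_{ij}$ are bounded away from $\varphi$, $a$, $L$, respectively.*

We write $H_\infty=\lim_{t\to+\infty}H(w(t))$. A solution has a *final configuration* if $q(t)$ converges to some $q^*\in\mathcal Q$.

**Problem Statement:** For the closed-loop system (2.1), (2.2), decide (i) whether the relative positions are bounded, and (ii) whether a final configuration exists and how fast it is approached.

## 3. Main Results

### 3.1. Statements of main results

The first result needs no hypothesis beyond those of Theorem A.

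**Theorem 1:** *Let $V,U$ be admissible. There is a non-decreasing function $B:\Re_+\to\Re_+$ such that every solution satisfies*

$$|x_i(t)-x_i(0)-v^*t|\le(n-1)\lambda+B(H(w_0))\sqrt{H(w_0)} \tag{3.1}$$

*for all $t\ge0$ and $i=1,\dots,n$. In particular, $q(t)$ stays in a compact subset of $\mathcal Q$. Every limit point $q^*$ of $q(t)$ satisfies $\nabla P(q^*)=0$ and $P(q^*)=H_\infty$.*

We call a function of one variable *piecewise analytic* if, immediately to the left and to the right of each point of its domain, it is given by convergent power series centered at that point. The two series may differ.

**Theorem 2:** *Let $V,U$ be admissible.*

*(a) If $V$ is non-increasing, there is a non-decreasing function $\tilde B:\Re_+\to\Re_+$ such that every solution satisfies*

$$\int_0^{+\infty}\big(|\dot x_i-v^*|+|F_i|\big)\,dt\le\tilde B(H(w_0)),\qquad i=1,\dots,n. \tag{3.2}$$

*In particular, $x_i(t)-v^*t$ converges.*

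*(b) If $V$ and $U$ are convex, every solution has a final configuration, and*

$$H(w(t))-H_\infty=o(t^{-1}),\qquad |v_i-v^*|+|\theta_i|+|F_i|+|u_i|=o(t^{-1/2}). \tag{3.3}$$

*Moreover, $H_\infty=0$ for almost every $w_0\in\Omega$.*

*(c) If $V$ and $U$ are piecewise analytic, every solution has a final configuration, and $\int_t^{+\infty}|\dot q|\,ds=O(t^{-\eta})$ for some $\eta>0$ that may depend on the solution.*

**Remark 1:** Parts (a) and (b) need only $C^2$ regularity, and part (c) allows non-monotone potentials. No part restricts the gains or the number of vehicles.

### 3.2. Solutions without a final configuration

The hypotheses of Theorem A alone do not imply convergence, even of the relative positions.

**Theorem 3:** *Let $n\ge6$ and $5L<\lambda$. Let the remaining constants and the function $f$ be arbitrary, as in Section 2.*

*(a) For every admissible $U\in C^\infty$ with $U''(0)>0$, there are an admissible $V\in C^\infty$ and a non-empty open set of initial conditions for which $x_3(t)-x_1(t)$ has no limit.*

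*(b) Suppose also that $5L<2a\sqrt p$. There are admissible $V,U\in C^\infty$, with $V'<0$ on $(L,\lambda)$ and $yU'(y)>0$ for $y\ne0$, and a solution for which $y_3(t)-y_1(t)$ has no limit. Either one of $V$, $U$ can in addition be taken convex.*

**Remark 2:** By part (a), monotonicity cannot be removed from Theorem 2(a), and $C^\infty$ regularity does not suffice in Theorem 2(c). By part (b), neither convexity assumption in Theorem 2(b) can be replaced by strict repulsion. The two conditions on $L$ say that six vehicles in a row can all sense each other and can fit side by side.

## 4. Illustrative Examples

The simulations in [7] use, in different notation,

$$V(d)=\alpha\frac{(\lambda-d)_+^3}{d-L},\qquad U(y)=\Big(\frac1{a^2-y^2}-\frac1{a^2-b^2}\Big)_+^4, \tag{4.1}$$

with $\alpha>0$ and $0\le b<a$. Both functions are piecewise analytic. They are also convex: $V$ is a product of non-negative, non-increasing convex functions, and $U$ is a non-decreasing convex function of a convex function. Hence all parts of Theorem 2 apply, and every solution has a final configuration.

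It was observed numerically in [8] that the energy does not decay exponentially for these potentials. The next result gives the rate.

**Proposition 1:** *Let $V,U$ be given by (4.1). Put $\nu=4$ if $b>0$ and $\nu=8$ if $b=0$. For almost every $w_0\in\Omega$, the final configuration satisfies $d_{ij}^*\ge\lambda$ for $i\neq j$ and $|y_i^*|\le b$ for all $i$, and*

$$|q(t)-q^*|=O\big(t^{-1/(\nu-2)}\big),\qquad H(w(t))=O\big(t^{-\nu/(\nu-2)}\big). \tag{4.2}$$

*Lower bounds of the same orders hold on a non-empty open set of initial conditions.*

The data of [7] are $a=7.2$, $b\approx4.16$, $p=5.11$, $L=5.59$ and $\lambda=25$. The rates are then $t^{-1/2}$ for the positions and $t^{-2}$ for the energy.

For these data, "almost every" cannot be replaced by "every". Take $n=2$ and minimize $P$ subject to $\xi_1=\xi_2=0$, which is possible because $L<2a\sqrt p$. The minimizer is a critical point of $P$, so it gives a solution with constant $q$. Its energy is positive because $2b\sqrt p<\lambda$.

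## 5. Proofs of Main Results

The letters $C,c$ denote positive constants that may change from line to line. Up to the end of the proof of Theorem 2(a), they are the same for all solutions with $H(w_0)\le h$, where $h>0$ is arbitrary. This uniformity gives the non-decreasing functions $B$ and $\tilde B$. Define

$$k_0=\mu_2+\frac{v_{\max}f(0)}{v^*(v_{\max}-v^*)},\qquad m_0=1+\frac{A}{(v^*)^2(1-\cos\varphi)^2},$$

$$M=\operatorname{diag}(I_n,m_0I_n),\qquad D=\operatorname{diag}(k_0I_n,\mu_1I_n),\qquad W=|\dot q|^2+|\nabla P(q)|^2.$$

We first show that the closed loop is a damped gradient system up to an integrable error.

**Lemma 1:** *Every solution with $H(w_0)\le h$ satisfies*

$$|v_i-v^*|+|\theta_i|+\sqrt K\le C|\dot q|,\qquad |F_i|+|u_i|\le C\sqrt W, \tag{5.1}$$

$$M\ddot q+D\dot q+\nabla P(q)=e=(e^\xi,e^y),\qquad |e|\le C|\dot q|\sqrt W, \tag{5.2}$$

$$\int_0^{+\infty}W\,dt\le C,\qquad \int_0^{+\infty}|e|\,dt\le C\sqrt{H(w_0)}. \tag{5.3}$$

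*For a suitable $\varepsilon=\varepsilon(h)>0$, the function $E=H-H_\infty+\varepsilon\nabla P\cdot M\dot q$ tends to zero and satisfies*

$$\dot E\le-cW,\qquad W\le CE,\qquad |E-(H-H_\infty)|\le CW. \tag{5.4}$$

**Proof of Lemma 1:** By Theorem A and the finite range of $V$, the quantities $\nabla P$, $\nabla^2P$ and $W$ are bounded on $\{H\le h\}$. On this set we also have $|k_i-k_0|\le C(|\theta_i|+|\Phi_i|)$. Moreover,

$$\dot\xi_i^2+\dot y_i^2=v_i^2-2v_iv^*\cos\theta_i+(v^*)^2\ge\max\big((v_i-v^*)^2,(v^*\sin\theta_i)^2\big).$$

These facts and (2.2) give (5.1). Differentiating $\dot\xi_i$ and $\dot y_i$, we find

$$e_i^\xi=(k_0-k_i)\dot\xi_i-\dot y_iu_i,\qquad e_i^y=(1-m_0g_i)(\mu_1\dot y_i+\Psi_i)+m_0(1-g_i)F_i\sin\theta_i,$$

where

$$g_i=\frac{v_i^2\cos\theta_i\,(\cos\theta_i-\cos\varphi)^2}{A+v^*v_i(\cos\theta_i-\cos\varphi)^2}.$$

The function $g_i$ is smooth on $[0,v_{\max}]\times[-\varphi,\varphi]$ and equals $1/m_0$ at $(v^*,0)$. Hence (5.1) implies (5.2).

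In particular, $|e|\le C|\dot q|$. By Young's inequality,

$$\frac d{dt}(\nabla P\cdot M\dot q)=\nabla^2P\,\dot q\cdot M\dot q+\nabla P\cdot(e-D\dot q-\nabla P)\le C|\dot q|^2-\frac12|\nabla P|^2.$$

With (2.3), this gives $\dot E\le-cW$ for small $\varepsilon$. Since $E$ is bounded, the first bound in (5.3) follows. The second follows from the Cauchy–Schwarz inequality and $\int_0^{+\infty}|\dot q|^2dt\le CH(w_0)$.

By (5.2), $|\dot W|\le CW$, so $W(t)\le C\int_t^{t+1}W\,ds\to0$. Therefore $E\to0$ and $W(t)\le C\int_t^{+\infty}W\,ds\le CE(t)$. The last inequality in (5.4) follows from the definition of $E$. ◁

The next lemma requires no assumption on the size or the sign of the interactions.

**Lemma 2:** *Let $\Lambda>0$, and let $z\in C^1(\Re_+;\Re^n)$ satisfy $\dot z_i=\sum_{j\ne i}\phi_{ij}(t)$. Suppose that $\phi_{ij}=-\phi_{ji}$ and that $\phi_{ij}(t)=0$ whenever $|z_i(t)-z_j(t)|>\Lambda$. Then $|z_i(t)-z_i(s)|\le(n-1)\Lambda$ for all $i$ and all $t,s\ge0$.*

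**Proof of Lemma 2:** Fix $\ell>\Lambda$ and $r\in\Re$. For every $I\subseteq\{1,\dots,n\}$, including the empty set, define

$$S_I(t)=\sum_{i\in I}(z_i(t)-r)-\frac\ell2|I|\,(n-|I|).$$

Suppose that $I$ maximizes $S_I(t_0)$, and let $k=|I|$. Comparing $I$ with $I\setminus\{i\}$ and with $I\cup\{j\}$ gives

$$z_i(t_0)-r\ge\frac\ell2(n-2k+1)\ \ (i\in I),\qquad z_j(t_0)-r\le\frac\ell2(n-2k-1)\ \ (j\notin I). \tag{5.5}$$

Thus $z_i-z_j>\Lambda$ near $t_0$ for $i\in I$, $j\notin I$. By antisymmetry, $S_I$ is constant near $t_0$. This holds for every maximizer, while the other subsets remain non-maximizing near $t_0$ by continuity. The family of maximizers is therefore locally constant, and hence independent of time.

Suppose now that $z_i(t)-z_i(s)>(n-1)\ell$, and take $r=(z_i(t)+z_i(s))/2$. By (5.5), the index $i$ belongs to every maximizer at time $t$ and to none at time $s$. This is a contradiction. Letting $\ell\to\Lambda^+$ gives the claim. ◁

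**Proof of Theorem 1:** Define

$$z(t)=\xi(t)+\frac1{k_0}\Big(\dot\xi(t)-\int_0^te^\xi\,ds\Big).$$

By (5.2), $k_0\dot z_i=-\sum_{j\ne i}V'(d_{ij})X_{ij}/d_{ij}$. By (5.3) and $|\dot q|^2\le2H(w_0)$, we have $|z_i-\xi_i|\le r:=C\sqrt{H(w_0)}$. If $|z_i-z_j|>\lambda+2r$, then $d_{ij}>\lambda$ and $V'(d_{ij})=0$. Lemma 2 gives

$$|\xi_i(t)-\xi_i(0)|\le(n-1)(\lambda+2r)+2r,$$

which is (3.1). Compactness now follows from Theorem A. The assertions about limit points follow from $W\to0$ and $K\to0$. ◁

**Proof of Theorem 2(a):** For $\delta>0$, let $\rho(s)=\sqrt{s^2+\delta^2}$ and $J(\xi)=\sum_{i<j}\rho(X_{ij})$. The function $J$ is convex, and $|\partial_iJ|\le n$. Since $\rho'$ is increasing,

$$X_{ij}(\partial_iJ-\partial_jJ)=\sum_{l=1}^nX_{ij}\big(\rho'(X_{il})-\rho'(X_{jl})\big)\ge X_{ij}\rho'(X_{ij}).$$

Indeed, all terms of the sum are non-negative, and we kept the one with $l=j$. Using (5.2) and $V'\le0$, we get

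$$\frac d{dt}\big(\nabla J\cdot\dot\xi+k_0J\big)\ge\nabla J\cdot(e^\xi-\Phi)\ge\sum_{i<j}\frac{|V'(d_{ij})|}{d_{ij}}X_{ij}\rho'(X_{ij})-C|e|.$$

By Theorem 1, the increment of $\nabla J\cdot\dot\xi+k_0J$ over $[0,t]$ is at most $C$, independently of $t$ and $\delta$. Integrating, using (5.3) and letting $\delta\to0^+$, we obtain by monotone convergence

$$\int_0^{+\infty}\sum_{i<j}|V'(d_{ij})|\frac{|X_{ij}|}{d_{ij}}\,dt\le C. \tag{5.6}$$

Hence the right-hand side of $\ddot\xi+k_0\dot\xi=e^\xi-\Phi$ has $L^1$ norm at most $C$. By variation of constants, so does $\dot\xi$. Finally, $|F_i|\le C(|\dot\xi_i|+|\Phi_i|)$, which gives (3.2). ◁

From now on, constants may depend on the solution. In the coordinates $(q,\dot q)$, the closed loop is an autonomous $C^1$ system. By (5.2), its linearization at an equilibrium $(q^*,0)$ is

$$M\ddot z+D\dot z+Sz=0,\qquad S=\nabla^2P(q^*). \tag{5.7}$$

**Lemma 3:** *System (5.7) has no non-zero eigenvalue on the imaginary axis, and the algebraic multiplicity of $0$ is $\dim\ker S$. It has an eigenvalue with positive real part if and only if $S$ has a negative eigenvalue.*

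**Proof of Lemma 3:** An eigenvalue $\sigma$ satisfies $(\sigma^2M+\sigma D+S)z=0$ for some $z\ne0$. Thus

$$\sigma^2(\bar z\cdot Mz)+\sigma(\bar z\cdot Dz)+\bar z\cdot Sz=0.$$

The coefficients are real and the first two are positive. This excludes non-zero imaginary roots. When $S$ is positive semi-definite, it also excludes roots with positive real part. If $S$ has a negative eigenvalue, the least eigenvalue of $\sigma^2M+\sigma D+S$ vanishes for some $\sigma>0$, by continuity.

A Jordan chain at $0$ would give real vectors $z\neq 0$ and $z_1$ with $Sz=0$ and $Dz+Sz_1=0$. Then $z\cdot Dz=0$, which is impossible. ◁

**Proof of Theorem 2(b):** A convex admissible $V$ is non-increasing, so $\xi(t)\to\xi^*$ by part (a). Let $q^*=(\xi^*,y^*)$ be a limit point of $q(t)$. Convexity of $V$ and $U$ gives

$$P(q)-P(q^*)\le\sum_iU'(y_i)(y_i-y_i^*)+\sum_{i<j}V'(d_{ij})(d_{ij}-d_{ij}^*)=(y-y^*)\cdot\Psi+\sum_{i<j}\frac{V'(d_{ij})}{d_{ij}}R_{ij}, \tag{5.8}$$

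where $R_{ij}=X_{ij}^2-d_{ij}d_{ij}^*+Y_{ij}Y_{ij}^*$.

We claim that $|R_{ij}|\le C|X_{ij}|$ for large $t$. If $X_{ij}^*\ne0$, this holds because $R_{ij}$ is bounded and $X_{ij}\to X_{ij}^*$. If $X_{ij}^*=0$, then $|Y_{ij}^*|=d_{ij}^*$. Since $d_{ij}>L$ and $X_{ij}\to0$, the function $Y_{ij}$ eventually has constant sign, which must be the sign of $Y_{ij}^*$. Thus $R_{ij}=X_{ij}^2-d_{ij}^*(d_{ij}-|Y_{ij}|)$, and the claim follows from $0\le d_{ij}-|Y_{ij}|\le|X_{ij}|$.

By the claim and (5.6), the last sum in (5.8) is integrable in time. Define

$$Z=m_0(y-y^*)\cdot\dot y+\frac{\mu_1}2|y-y^*|^2.$$

Since $H-H_\infty=K+P(q)-P(q^*)$, Lemma 1 and (5.8) give

$$\dot Z=m_0|\dot y|^2+(y-y^*)\cdot(e^y-\Psi)\le-(H-H_\infty)+g(t)$$

for some $g\in L^1(\Re_+)$. As $Z$ is bounded and $H\ge H_\infty$, it follows that $Z$ converges and that $H-H_\infty$ is integrable. Since $\dot y\to0$, the distance $|y-y^*|$ converges. Its limit is zero because $q^*$ is a limit point.

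By (5.3) and (5.4), $E$ is non-negative, non-increasing and integrable. Hence $E=o(1/t)$, and (3.3) follows from (5.1) and (5.4).

For the last assertion, let $q^*$ be any critical point with $P(q^*)>0$. At this point,

$$0=\xi\cdot\Phi=\sum_{i<j}V'(d_{ij})X_{ij}^2/d_{ij}.$$

So $X_{ij}\ne0$ implies $V'(d_{ij})=0$. It then also implies $V''(d_{ij})=0$, because $V'$ attains its maximum at $d_{ij}$. On the other hand, some $V'(d_{ij})$ is negative. Otherwise $\Psi=0$ would force all $U'(y_i)$ to vanish too, and convexity would give $P(q^*)=0$. For an index $i$ in such a pair,

$$\frac{\partial^2P}{\partial\xi_i^2}=\sum_{j\ne i}\Big(V''(d_{ij})\frac{X_{ij}^2}{d_{ij}^2}+V'(d_{ij})\frac{Y_{ij}^2}{d_{ij}^3}\Big)<0.$$

By Lemma 3, the derivative of the time-one map at $(q^*,0)$ has an eigenvalue of modulus greater than one.

We now use the center-stable manifold theorem ([14], Theorem III.7). It states that such a fixed point of a $C^1$ local diffeomorphism has a neighborhood with the following property: all points whose forward orbits stay in the neighborhood lie in a $C^1$ disc of positive codimension. Countably many of these neighborhoods cover the equilibria with $P>0$. A solution with $H_\infty>0$ converges to one of these equilibria, so it lies in one of the discs at some integer time. The flow maps are $C^1$ diffeomorphisms onto their images. Hence the initial conditions of such solutions lie in a countable union of null sets. ◁

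**Lemma 4:** *Let $q^*$ be a limit point of $q(t)$. Suppose that, for some $\nu>2$,*

$$|P(q)-P(q^*)|^{1-1/\nu}\le C|\nabla P(q)| \tag{5.9}$$

*on a ball centered at $q^*$. Then $q(t)\to q^*$, $\int_t^{+\infty}|\dot q|\,ds=O(t^{-1/(\nu-2)})$ and $H-H_\infty=O(t^{-\nu/(\nu-2)})$.*

**Proof of Lemma 4:** If $E$ vanishes at some time, then $W=0$ from that time on, and the claims are immediate. Suppose that $E>0$. We have $E\le|P(q)-P(q^*)|+CW$, and $W$ is bounded. So $E^{1-1/\nu}\le C\sqrt W$ while $q(t)$ is in the ball. During that time, (5.4) gives

$$-\frac d{dt}E^{1/\nu}\ge c\sqrt W\ge c|\dot q|,\qquad \dot E\le-cE^{2-2/\nu}.$$

Choose $t_0$ with $|q(t_0)-q^*|$ and $E(t_0)$ sufficiently small. The first inequality shows that $q(t)$ stays in the ball for $t\ge t_0$, and that $\int_t^{+\infty}|\dot q|\,ds\le CE(t)^{1/\nu}$. The second gives $E=O(t^{-\nu/(\nu-2)})$. Finally, $H-H_\infty\le CE$ by (5.4). ◁

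**Proof of Theorem 2(c):** Theorem 1 provides a limit point $q^*$, which is critical. Split a small ball around $q^*$ according to the signs of $d_{ij}-d_{ij}^*$ and $y_i-y_i^*$. On each piece, $P$ agrees with a function that is analytic near $q^*$. Thus $P$ is subanalytic near $q^*$.

By [3, Theorem 3.1], a $C^1$ subanalytic function satisfies $|P(q)-P(q^*)|^\vartheta\le C|\nabla P(q)|$ near a critical point $q^*$, for some $\vartheta\in[0,1)$. Increasing $\vartheta$ if necessary, we obtain (5.9), and Lemma 4 applies. ◁

**Proof of Proposition 1:** By Theorem 2(b), $P(q^*)=0$ for almost every $w_0$. This means that $d_{ij}^*\ge\lambda$ and $|y_i^*|\le b$. Put

$$\Sigma(q)=\sum_{i<j}|V'(d_{ij})|+\sum_i|U'(y_i)|.$$

We claim that $\Sigma\le C|\nabla P|$ near $q^*$. Otherwise there are points $q^k\to q^*$ with $\Sigma(q^k)>0$ and $\nabla P(q^k)/\Sigma(q^k)\to0$. Along a subsequence, $V'(d_{ij}^k)/\Sigma(q^k)\to\sigma_{ij}\le0$ and $U'(y_i^k)/\Sigma(q^k)\to\sigma_i$. These limits are not all zero, and

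$$\sum_{i<j}\sigma_{ij}\nabla d_{ij}(q^*)+\sum_i\sigma_i\nabla y_i=0.$$

Take the inner product with $q^k-q^*$ for large $k$. If $\sigma_{ij}<0$, then $d_{ij}^k<\lambda\le d_{ij}^*$, so convexity of $d_{ij}$ gives $\nabla d_{ij}(q^*)\cdot(q^k-q^*)<0$. If $\sigma_i>0$, then $y_i^k>b\ge y_i^*$, and the case $\sigma_i<0$ is symmetric. Every non-zero coefficient thus contributes a positive term, which is a contradiction.

The functions $V$ and $U$ vanish to orders $3$ and $\nu$, respectively, at the boundaries of their zero sets. Hence $V^{1-1/\nu}\le C|V'|$ and $U^{1-1/\nu}\le C|U'|$ on compact sets. Together with the claim, this gives (5.9), and Lemma 4 gives (4.2).

For the lower bounds, let first $n=1$ and $r=y_1-b$. When $r>0$ and $H\le1$, (2.3) and (5.1) give constants $c_1,c_2>0$, independent of the solution, with

$$\dot K=\dot H-U'(y_1)\dot y_1\le-c_1K+c_2r^{\nu-1}\sqrt K.$$

Put $c_3=2c_2/c_1$, and consider the non-empty open set

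$$\mathcal O=\{r>0,\ K<c_3^2r^{2\nu-2},\ H<h\},\qquad 0<h\le1.$$

In $\mathcal O$ we have $|\dot r|\le\sqrt2\,c_3r^{\nu-1}$, so $r$ cannot reach zero in finite time. Where $K=c_3^2r^{2\nu-2}$,

$$\frac d{dt}\big(K-c_3^2r^{2\nu-2}\big)\le-c_2c_3r^{2\nu-2}+Cr^{3\nu-4}.$$

This is negative when $h$, and therefore $r$, is small. So $\mathcal O$ is positively invariant, and its solutions satisfy $r(t)\ge c(1+t)^{-1/(\nu-2)}$. Since $U'(y_1^*)=0$, we have $y_1^*\le b$. Thus $|q-q^*|\ge r$ and $H\ge cr^\nu$, as required.

For $n>1$, place the other vehicles far ahead. By Theorem 1, they never interact with vehicle 1. ◁

The proof of Theorem 3 has two ingredients. Lemma 5 builds, from pair interactions alone, a curve of equilibria that oscillates infinitely often. Lemma 6 makes a solution follow such a curve.

**Lemma 5:** *For every $\delta\in(0,1)$ there are functions $G_{ij}\in C^\infty(\Re)$, $1\le i<j\le6$, and a $C^\infty$ curve $\gamma:(-\delta,\delta)\to\Re^6$ with the following properties, where $G(s)=\sum_{i<j}G_{ij}(s_j-s_i)$:*

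*(i) $G\ge0$, $G(\gamma(\tau))=0$, and $\ker\nabla^2G(\gamma(\tau))$ is spanned by $\mathbf 1$ and $\gamma'(\tau)$;*

*(ii) $\mathbf 1\cdot\gamma=0$ and $|\gamma|\le C_0\delta$, where $C_0$ is an absolute constant;*

*(iii) $\gamma_2-\gamma_1=\tau$ and $\gamma_3-\gamma_1=\omega(\tau):=\delta\sin\big(1/(\delta^2-\tau^2)\big)$.*

**Proof of Lemma 5:** For an increasing $C^\infty$ diffeomorphism $\phi$ of $\Re$, consider the gap in Young's inequality,

$$\Delta_\phi(r,z)=\int_{\phi^{-1}(z)}^r(\phi(s)-z)\,ds.$$

It is non-negative and vanishes exactly when $z=\phi(r)$. At such a point, its Hessian is the quadratic form $(dz-\phi'(r)\,dr)^2/\phi'(r)$. Moreover, $\Delta_\phi$ is the sum of a function of $r$, a function of $z$, and $-rz$.

For $|\tau|<\delta$, put

$$\chi_1(\tau)=\varepsilon\exp\big(-1/(\delta^2-\tau^2)\big),\qquad \chi_2=\chi_1+e^{\omega}(e^{\chi_1}-1),$$

and extend both functions by zero. They are $C^\infty$, because each derivative of $\omega$ grows at most like a power of $1/(\delta^2-\tau^2)$. Choose $\varepsilon>0$ so small that $\chi_k\le\delta$ and $|\chi_k'|<1$ for $k=1,2$. Then

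$$\phi_1(r)=r+\chi_1(r),\qquad\phi_2(r)=r+\chi_2(r),\qquad\phi_3(r)=r+e^r-1$$

are increasing diffeomorphisms of $\Re$, and $\phi_3(\omega+\chi_1)=\phi_3(\omega)+\chi_2$. Define

$$\begin{aligned}G(s)={}&\Delta_{\phi_1}(s_2-s_1,\,s_4-s_3)+\Delta_{\phi_2}(s_2-s_1,\,s_6-s_5)\\&+\Delta_{\phi_3}(s_3-s_1,\,s_5-s_1)+\Delta_{\phi_3}(s_4-s_2,\,s_6-s_2).\end{aligned}$$

This is a sum of functions of single differences, because

$$2(s_i-s_j)(s_k-s_l)=(s_i-s_l)^2+(s_j-s_k)^2-(s_i-s_k)^2-(s_j-s_l)^2.$$

All four terms of $G$ vanish at

$$s=\big(0,\ \tau,\ \omega,\ \omega+\phi_1(\tau),\ \phi_3(\omega),\ \phi_3(\omega)+\phi_2(\tau)\big).$$

Let $\gamma(\tau)$ be this vector with the mean of its entries subtracted from each entry. Then (ii) and (iii) hold, and the kernel of the Hessian contains the independent vectors $\mathbf 1$ and $\gamma'$.

Conversely, let $\sigma$ be in the kernel. After subtracting a combination of $\mathbf 1$ and $\gamma'$, we may assume that $\sigma_1=\sigma_2=0$. The four quadratic forms then give

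$$\sigma_4=\sigma_3,\qquad\sigma_6=\sigma_5,\qquad\sigma_5=\phi_3'(\omega)\sigma_3,\qquad\sigma_6=\phi_3'(\omega+\chi_1)\sigma_4.$$

Since $\chi_1>0$ and $\phi_3'$ is strictly increasing, $\sigma=0$. ◁

Let $\Pi q=(\xi_2-\xi_1,\dots,\xi_n-\xi_1,y)$ denote the configuration modulo longitudinal translation.

**Lemma 6:** *Let $V,U\in C^\infty$ be admissible, and let $I=[d^0-\delta,d^0+\delta]\subset(L,\lambda)$. Let $\Gamma:(-\delta,\delta)\to\mathcal Q$ be a $C^\infty$ curve of critical points of $P$ such that:*

*(i) at $\Gamma(\tau)$ we have $d_{12}=d^0+\tau$, and no other pair has its distance in $I$;*

*(ii) $\dim\ker\nabla^2P(\Gamma(\tau))=2$ for all $\tau$;*

*(iii) $\Pi\Gamma(\tau)$ has no limit at either end of $(-\delta,\delta)$.*

*Then there is a non-negative $\psi\in C^\infty(\Re)$, supported in $I$ and of arbitrarily small $C^1$ norm, with the following property. When $V$ is replaced by $\tilde V(d)=V(d)+\int_d^{+\infty}\psi(s)\,ds$, some solution satisfies, with $\tau(t)=d_{12}(t)-d^0$,*

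$$|\tau(t)|<\delta\ \text{ for all }t\ge0,\qquad|\tau(t)|\to\delta,\qquad\Pi q(t)-\Pi\Gamma(\tau(t))\to0. \tag{5.10}$$

*If the Hessians in (ii) are positive semi-definite, then (5.10) holds for a non-empty open set of initial conditions.*

**Proof of Lemma 6:** *Step 1: Coordinates.* The variables $(\Pi q,\theta,v)$ satisfy an autonomous system. Write $(X_{21},Y_{21})$ in polar coordinates, with radius $d^0+\tau$ and with the angle chosen continuously along $\Gamma$. Let $\zeta$ consist of this angle and the remaining coordinates of $\Pi q$, minus their values at $\Gamma(\tau)$. Put $N=(\zeta,\theta,v-v^*\mathbf 1)$. By (i), near the curve $N=0$ the system with potential $\tilde V$ has the form

$$\dot\tau=\mathcal F_0(\tau,N),\qquad\dot N=\mathcal F(\tau,N,\psi(d^0+\tau)).$$

Here $\mathcal F_0$ and $\mathcal F$ are $C^1$ maps that do not depend on the choice of $\psi$, with $\mathcal F_0(\tau,0)=0$ and $\mathcal F(\tau,0,0)=0$.

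The matrix $\mathcal A(\tau)=\partial_N\mathcal F(\tau,0,0)$ depends smoothly on $\tau$, by (5.7). Its spectrum is that of (5.7) with two zeros removed, one for translation and one for the tangent to $\Gamma$. By (ii) and Lemma 3, it has no eigenvalue on the imaginary axis. In the semi-definite case, all its eigenvalues have negative real part.

The stable and unstable subspaces of $\mathcal A(\tau)$ depend smoothly on $\tau$. Choose smooth bases for them that are orthonormal for the inner products given by the corresponding Lyapunov equations. The dependence of the bases on $\tau$ adds only a term $O(|N|^2)$ to $\dot N$, since $\dot\tau=O(|N|)$. We may therefore assume that $N=(N_s,N_u)$ and $\mathcal A=\operatorname{diag}(\mathcal A_s,\mathcal A_u)$, with

$$N_s\cdot\mathcal A_sN_s\le-4\kappa(\tau)|N_s|^2,\qquad N_u\cdot\mathcal A_uN_u\ge4\kappa(\tau)|N_u|^2$$

for a continuous function $\kappa>0$. Put $\|N\|=\max(|N_s|,|N_u|)$.

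*Step 2: A tube without equilibria.* In the coordinates $(\tau,\zeta)$, the gradient of the unperturbed $P$ vanishes on $\zeta=0$. By (ii), $\partial_\zeta^2P(\tau,0)$ is therefore invertible. So $\zeta=0$ is the only small solution of $\partial_\zeta P=0$, locally uniformly in $\tau$.

Consequently, there is a continuous function $\epsilon(\tau)>0$ such that the set $\|N\|\le\epsilon(\tau)$ lies in the state space, the description of Step 1 is valid on it, and on it we have

$$|\mathcal F(\tau,N,0)-\mathcal AN|\le\kappa\|N\|,\qquad|\mathcal F_0|\le\|N\|/\epsilon,\qquad|\Pi q-\Pi\Gamma(\tau)|\le\delta-|\tau|, \tag{5.11}$$

$$\partial_\zeta P=0\ \Rightarrow\ \zeta=0. \tag{5.12}$$

Given any positive continuous function on $(-\delta,\delta)$, there is a $C^\infty$ function on $\Re$ that is positive on $(-\delta,\delta)$, vanishes elsewhere, and is bounded together with its derivative by the given function. It suffices to sum bump functions with rapidly decreasing coefficients. In this way, first choose $\rho$ with $\rho\le\epsilon$ and $|\rho'|\le\kappa\epsilon$, and define

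$$\mathcal T=\{(\tau,N):\ |\tau|<\delta,\ \|N\|\le\rho(\tau)\}.$$

Then choose $\psi$, positive in the interior of $I$ and as small in $C^1$ as desired, such that

$$|\mathcal F(\tau,N,\psi(d^0+\tau))-\mathcal F(\tau,N,0)|\le\kappa\rho\quad\text{on }\mathcal T.$$

In $\mathcal T$ we now have $|\dot N-\mathcal AN|\le2\kappa\rho$ and $|\dot\rho|\le\kappa\rho$. Hence

$$\frac d{dt}(|N_s|-\rho)\le-\kappa\rho\ \text{ where }|N_s|=\rho,\qquad\frac d{dt}(|N_u|-\rho)\ge\kappa\rho\ \text{ where }|N_u|=\rho. \tag{5.13}$$

The perturbed total potential $\tilde P$ has no critical point in $\mathcal T$. Indeed, $\partial_\zeta\tilde P=\partial_\zeta P$, so a critical point would have $\zeta=0$ by (5.12). But there $\partial_\tau\tilde P=-\psi(d^0+\tau)\ne0$.

*Step 3: A solution that stays in the tube.* The potential $\tilde V$ is admissible, so all solutions are global. A solution in $\mathcal T$ cannot approach $|\tau|=\delta$ in finite time. Otherwise (iii) and the last inequality in (5.11) would contradict the continuity of $\Pi q(t)$. By (5.13), a solution can therefore leave $\mathcal T$ only through $|N_u|=\rho$, and it crosses this face transversally.

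If there is no unstable subspace, $\mathcal T$ is positively invariant. Its interior then gives an open set of initial conditions whose solutions stay in $\mathcal T$.

Otherwise, consider the disc $\{\tau=0,\ N_s=0,\ |N_u|\le\rho(0)\}$, and suppose that every solution starting in it leaves $\mathcal T$. By (5.13), the first exit time is continuous on the disc and vanishes on its boundary. The value of $\rho(0)N_u/|N_u|$ at the exit time is then a retraction of the disc onto its boundary, which is impossible. So some solution stays in $\mathcal T$.

Finally, consider any solution that stays in $\mathcal T$. If $\tau(t)$ had a limit point in $(-\delta,\delta)$, Theorem 1 would give a critical point of $\tilde P$ in $\mathcal T$. Hence $|\tau(t)|\to\delta$, and (5.11) gives (5.10). ◁

**Proof of Theorem 3:** It suffices to treat $n=6$. By Theorem 1, further vehicles placed sufficiently far ahead never interact with the first six, and this remains true for nearby initial conditions.

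Choose $\ell>L$ with $5\ell<\lambda$, and also $5\ell<2a\sqrt p$ in case (b). Perturb the numbers $(i-7/2)\ell$ slightly to obtain $\bar s_1<\dots<\bar s_6$ with sum zero and with fifteen distinct differences $\bar s_j-\bar s_i\in(L,\lambda)$, $i<j$. Choose pairwise disjoint closed intervals $I_{ij}\subset(L,\lambda)$ centered at these differences. In case (b), choose also pairwise disjoint closed intervals $I_i$ centered at $\bar s_i$, on which $0<|s|<\min(\lambda,a\sqrt p)$.

Apply Lemma 5 and put $s(\tau)=\bar s+\gamma(\tau)$ and $d^0=\bar s_2-\bar s_1$. Take $\delta$ so small that $s_j(\tau)-s_i(\tau)$ lies in the interior of $I_{ij}$ and $[d^0-\delta,d^0+\delta]\subset I_{12}$. In case (b), require also that $s_i(\tau)$ lies in the interior of $I_i$. Below, $\varepsilon>0$ is a small constant chosen after $G$.

*Case (a).* Choose an admissible $V\in C^\infty$ with

$$V'(d)=\varepsilon G_{ij}'(d-\bar s_j+\bar s_i)\quad\text{on }I_{ij}.$$

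Let $\Gamma(\tau)=(s(\tau),0)$, so that the vehicles drive in single file. Near this curve, $P(\xi,0)=\text{const}+\varepsilon G(\xi-\bar s)$. Since $U'(0)=0$, the curve consists of critical points.

The Hessian at $\Gamma(\tau)$ is block diagonal. Its longitudinal block is $\varepsilon\nabla^2G$, and its lateral block is the quadratic form

$$\sigma\mapsto U''(0)|\sigma|^2+p\sum_{i<j}\frac{V'(d_{ij})}{d_{ij}}(\sigma_i-\sigma_j)^2.$$

For small $\varepsilon$, this form is positive definite for all $\tau$. Thus Lemma 6 applies in the semi-definite case. By (5.10), $\tau(t)$ tends continuously to an end of $(-\delta,\delta)$, and

$$x_3(t)-x_1(t)-\omega(\tau(t))\to\bar s_3-\bar s_1.$$

Hence $x_3-x_1$ has no limit.

*Case (b).* Let $\beta=1/(7\lambda)$ or $\beta=-1/(7\lambda)$. Prescribe

$$V'(d)=-1+\beta d+\varepsilon G_{ij}'(d-\bar s_j+\bar s_i)\quad\text{for }d\in I_{ij},$$

$$U'(y)=\sqrt p\,\big(2i-7-6\beta\sqrt p\,y\big)\quad\text{for }\sqrt p\,y\in I_i.$$

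For small $\varepsilon$, we have $V'<0$ and $yU'(y)>0$ on these intervals. The prescribed derivatives therefore extend to those of admissible $C^\infty$ potentials with the signs stated in the theorem.

If $\beta>0$ and $\varepsilon$ is small, then $V'$ has positive derivative on each $I_{ij}$ and is strictly increasing on their union. So $V$ can be chosen convex. If $\beta<0$, the same reasoning applies to $U$.

Let $\Gamma(\tau)=(0,s(\tau)/\sqrt p)$, so that the vehicles drive side by side. We use the identities

$$\sum_{i<j}(s_j-s_i)=\sum_i(2i-7)s_i,\qquad\sum_{i<j}(s_j-s_i)^2=6|s|^2-(\mathbf 1\cdot s)^2.$$

They show that, near the curve,

$$P(0,s/\sqrt p)=\text{const}+\varepsilon G(s-\bar s)-\frac\beta2(\mathbf 1\cdot s)^2.$$

Since $P$ is even in $\xi$, the curve consists of critical points and the Hessian along it is block diagonal. The lateral block is $p(\varepsilon\nabla^2G-\beta\mathbf 1\mathbf 1^T)$. As $\nabla^2G\,\mathbf 1=0$ and $\beta\ne0$, its kernel is spanned by $\gamma'(\tau)$. The longitudinal block is the form

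$$\sigma\mapsto\sum_{i<j}\frac{V'(d_{ij})}{d_{ij}}(\sigma_i-\sigma_j)^2.$$

All its coefficients are negative, so its kernel is spanned by $\mathbf 1$.

Thus Lemma 6 applies. The potential $\tilde V$ satisfies $\tilde V'=V'-\psi<0$ on $(L,\lambda)$. When $\beta>0$ it remains convex for $\psi$ small in $C^1$, because $V''>0$ on $I_{12}$. By (5.10),

$$\sqrt p\,(y_3(t)-y_1(t))-\omega(\tau(t))\to\bar s_3-\bar s_1.$$

Hence $y_3-y_1$ has no limit. ◁

## 6. Concluding Remarks

For the cruise controller of [7], the relative positions are always bounded, but a final configuration need not exist. It does exist for convex potentials and for piecewise analytic potentials. These include the potentials simulated in [7], for which we determined the optimal rate valid for almost every initial condition.

We have not decided whether non-convergence is possible with fewer than six vehicles, or whether it can occur on a set of positive measure for repulsive non-convex potentials. The later controllers of [8] and [9] are not treated here.
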